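\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\supp}{\operatorname{supp}}

\title[CR cohomology of $1$-complete foliations]{A short proof of the vanishing theorem for $1$-complete semiholomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mongodi and Tomassini proved that the CR cohomology of a real analytic, strongly $1$-complete semiholomorphic foliation of type $(n,1)$ vanishes in positive degree. We give a short proof, in which the only result taken from complex analysis is H\"ormander's $L^2$ estimate in $\C^n$. Local solutions are patched by a partition of unity and mollified, and the error is removed by a geometric series. The proof applies to smooth foliations of any codimension and needs no hypothesis on the transversal bundle.
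\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a \emph{semiholomorphic foliation of type $(n,d)$}, that is, a smooth manifold of dimension $2n+d$ with a foliation whose leaves are complex $n$-manifolds. Let $\CR$ be the sheaf of smooth functions holomorphic along the leaves. The main theorem of Mongodi and Tomassini \cite[Theorem 4.1]{MT1} states that
\[
H^q(X;\CR)=0,\qquad q\ge1,
\]
when $X$ is real analytic, $d=1$, and $X$ is \emph{strongly $1$-complete}. The last condition has a tangential part, which asks for an exhaustion function strictly plurisubharmonic along the leaves, and a transversal part, which is a curvature condition on the normal bundle.

The proof in \cite{MT1}, the only one we know, continues the work of Gigante and Tomassini \cite{GT}. It complexifies $X$ and uses the transversal condition to construct Stein neighbourhoods of the sublevels. It then combines a jump sequence for CR functions, pseudoconvex domains on the two sides of $X$, Kohn's boundary regularity theorem \cite{K}, the bump method of Andreotti and Grauert \cite{AG}, and Freeman's approximation theorem. More recently, Ji and Yao \cite[Theorem 1.1]{JY1} solved the leafwise $\db$-equation in $L^2_{\rm loc}$ under a tangential convexity hypothesis alone, and in \cite[Problem 1]{JY2} they ask whether smooth data have smooth solutions. This is known for families of domains in $\C^n$, by Gong and Kim \cite{GK}. It is not enough that each leaf be Stein \cite[Theorem 1]{JY2}.

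We work on $X$ itself and use none of these results. Assuming only that $X$ is smooth, of any type $(n,d)$, and has an exhaustion function $\phi$ strictly plurisubharmonic along the leaves, we prove that
\begin{itemize}
\item[1)] $H^q(X;\CR)=0$ for $q\ge1$ (see Theorem \ref{main});
\item[2)] CR functions near $\{\phi\le c\}$ are limits of global ones (see Corollary \ref{dens}).
\end{itemize}
Statement 1) contains the theorem of Mongodi and Tomassini. It also answers the problem of Ji and Yao for $1$-convex exhaustions (see Remark \ref{problem}).

The idea is the following. Given a closed form $f$, solve $\db u_i=f$ in each chart, with the weight $e^{-s\phi}$. H\"ormander's estimate makes $u_i$ smaller than $f$ by a factor $s^{-1/2}$. If $\{\chi_i\}$ is a partition of unity, the error
\[
f-\db\sum\chi_iu_i=-\sum\db\chi_i\wedge u_i
\]
is therefore small, and it is closed, so the operation can be repeated. The $u_i$ need not be regular across the leaves, so at each step we mollify $\chi_iu_i$ in its own chart, where convolution commutes with $\db$. For large $s$ the errors decay fast enough to pay for any prescribed number of derivatives (see Proposition \ref{semi}). A limit over the sublevels then gives a smooth solution on $X$ (see Section \ref{coho}).

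The ingredients have well-known sources. Gaining derivatives from a large weight is Kohn's idea \cite{K}; Ohsawa and Sibony \cite{OS} used high powers of a positive line bundle to the same effect on compact Levi flat manifolds. Smoothing at each step of an iteration is the device of Nash and Moser \cite{N,M}. Patching local solutions and iterating on the error is the usual parametrix construction; for $\db$, compare Amar \cite{A}. The passage to the limit is a Mittag-Leffler argument, with approximation obtained from large weights as in \cite[Chapter IV]{H}. What we add is their combination in Lemma \ref{step} and Proposition \ref{semi}, which makes it unnecessary to have any global a priori estimate or boundary regularity.

\section{Preliminaries}

\subsection{$1$-complete foliations}
The foliation $X$ has an atlas of \emph{distinguished coordinates} $(z,t)\in\C^n\times\R^d$, with smooth changes of the form
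\[
z'=F(z,t),\qquad t'=G(t),
\]
where $F$ is holomorphic in $z$. A \emph{$(0,q)$-form} is locally a sum $\sum_{|J|=q}f_J(z,t)\,d\bar z^J$, and $\db$ acts in the variables $z$ only. For forms that are not smooth, $\db$ is taken in the sense of distributions. We write $Z^q$ for the space of smooth $\db$-closed $(0,q)$-forms on $X$.

As in \cite{MT1}, $X$ is \emph{tangentially $1$-complete} if it has a smooth exhaustion function $\phi$ whose Levi form along the leaves is positive definite. Strongly $1$-complete foliations have this property by definition. We fix such a $\phi$ and put $X_c=\{\phi<c\}$, a relatively compact open set.

\subsection{Weighted norms}\label{norms}
Let $B\subset\C^n$ and $T\subset\R^d$ be the open unit balls. Fix a locally finite covering of $X$ by relatively compact distinguished charts $U_i\simeq B\times T$, whose coordinates extend to neighbourhoods of the $\overline U_i$. Fix also a smooth partition of unity $\{\chi_i\}$ with $\supp\chi_i\Subset U_i$. For a form $g$, an integer $r\ge0$ and a parameter $s\ge0$, set
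\begin{equation}\label{norm}
\|g\|_{r,c}=\sum_i\sum_{|\alpha|\le r}\big\|e^{-s\phi}D^\alpha g\big\|_{L^2(U_i\cap X_c)} .
\end{equation}
Here $D^\alpha$ differentiates the coefficients of $g$ in all the $2n+d$ real coordinates of $U_i$, and the $L^2$ norm is the Euclidean one of that chart. The sum is finite and increases with $r$ and $c$. For $s=0$ it is an ordinary Sobolev $H^r$ norm on $X_c$, which we denote by $|g|_{r,c}$.

Until the end of Section \ref{sub} we fix $b\in\R$ and an integer $m\ge1$. We consider only $c\le b$, $r\le m$, and the finitely many $i$ for which $U_i$ meets $X_b$. \emph{The constants $C,L,\gamma,s_1$ may depend on $b$ and $m$, but never on $s$, $c$, the form under consideration, or the scale $\e$ introduced below.}

The weight in \eqref{norm} is not differentiated. Hence, by the Leibniz and chain rules, multiplication by $\chi_i$ has norm at most $C$, and for a form with compact support in $U_i$ the whole sum is at most $C$ times its $i$-th term.

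\subsection{Regularization}
Choose a smooth $\kappa$, with compact support in the unit ball of $\R^{2n+d}$, such that
\begin{equation}\label{mom}
\int Q\kappa=Q(0)\quad\text{for all polynomials $Q$ of degree $\le m$.}
\end{equation}
(If $\rho\ge0$ is a nonzero bump function, $\int PQ\rho$ is a scalar product on the real polynomials of degree $\le m$; take $\kappa=P\rho$, where $P$ represents $Q\mapsto Q(0)$.) For an $L^2$ form $g$ supported in $\supp\chi_i$, define, coefficientwise in the coordinates of $U_i$,
\[
S_ig(x)=\int g(x-\e y)\,\kappa(y)\,dy .
\]
There is $s_1\ge1$ such that, for $0<\e\le1/s_1$, the form $S_ig$ is smooth with compact support in $U_i$. We extend it to $X$ by zero. Let $L>0$ be a Lipschitz constant for $\phi$ in all the charts considered.

\begin{lemma}\label{moll}
Let $s\ge s_1$, $0<\e\le1/s$ and $c'=c-L\e$. For $g$ as above,
\begin{equation}\label{S1}
\|S_ig\|_{r,c'}\le C\e^{-r}\|g\|_{0,c},\qquad 0\le r\le m .
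\end{equation}
If $g$ is smooth, then for $1\le r\le m$
\begin{equation}\label{S2}
\|g-S_ig\|_{0,c'}+\e^r\|g-S_ig\|_{r,c'}\le C\e^r\|g\|_{r,c}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to estimate in the chart $U_i$. If $x,x'\in U_i$, $x\in X_{c'}$ and $|x-x'|\le\e$, then $x'\in X_c$ and $e^{-s\phi(x)}\le e^Le^{-s\phi(x')}$. So, for $h$ vanishing outside $U_i$ and $|y|\le1$,
\[
\big\|e^{-s\phi}\,h(\cdot-\e y)\big\|_{L^2(U_i\cap X_{c'})}\le e^L\big\|e^{-s\phi}h\big\|_{L^2(U_i\cap X_c)} .
\]
We use this together with Minkowski's integral inequality. Letting the derivatives fall on $\kappa$ gives \eqref{S1}. Letting them fall on $g$ gives $\|S_ig\|_{r,c'}\le C\|g\|_{r,c}$, which bounds the second term of \eqref{S2}. For the first term, Taylor's formula and \eqref{mom} give
\[
S_ig(x)-g(x)=\sum_{|\alpha|=r}\frac{r(-\e)^r}{\alpha!}\int\!\!\int_0^1(1-\tau)^{r-1}y^\alpha\kappa(y)\,D^\alpha g(x-\tau\e y)\,d\tau\,dy,
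\]
and the same two inequalities apply.
\end{proof}

\section{Solvability on the sublevels}\label{sub}

\subsection{Local solutions}
We use H\"ormander's theorem in the following form \cite[Lemma 4.4.1]{H}. \emph{Let $D\subset\C^n$ be a pseudoconvex open set, and let $\psi\in C^2(D)$ be real, with Levi form at least $\lambda|\xi|^2$ for a constant $\lambda>0$. If $q\ge1$ and $f$ is a $\db$-closed $(0,q)$-form with $\int_D|f|^2e^{-\psi}<\infty$, then $\db u=f$ has a solution with}
\[
\int_D|u|^2e^{-\psi}\le\frac2\lambda\int_D|f|^2e^{-\psi}.
\]

\begin{lemma}\label{local}
Let $f\in Z^q$, $q\ge1$, and $s>0$. On $U_i\cap X_c$ there is an $L^2$ form $u_i$ with $\db u_i=f$ and
\[
\|e^{-s\phi}u_i\|_{L^2(U_i\cap X_c)}\le Cs^{-1/2}\|f\|_{0,c}.
\]
\end{lemma}

\begin{proof}
The Levi form of $\phi(\cdot,t)$ is at least $\gamma|\xi|^2$ on $U_i$, for some $\gamma>0$. Each slice $D_t=\{z\in B:\phi(z,t)<c\}$ is pseudoconvex, so H\"ormander's theorem applies to it with $\psi=2s\phi(\cdot,t)$. Let $\vartheta$ be the Euclidean formal adjoint of $\db$, and let $g$ be a test $(0,q)$-form on $U_i\cap X_c$. Pairing the solution on $D_t$ with $\vartheta g(\cdot,t)$, we find
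\[
\big|(f,g)_{L^2(D_t)}\big|\le(\gamma s)^{-1/2}\,\|e^{-s\phi}f\|_{L^2(D_t)}\,\|e^{s\phi}\vartheta g\|_{L^2(D_t)} .
\]
Integrating in $t$ and using the Cauchy--Schwarz inequality, we get the same estimate on $U_i\cap X_c$. By the Hahn--Banach and Riesz theorems, there is $u_i$ with the stated bound and with $(u_i,\vartheta g)=(f,g)$ for every $g$.
\end{proof}

\subsection{Patching and iteration}

\begin{lemma}\label{step}
Let $f\in Z^q$, $q\ge1$, $s\ge s_1$, $0<\e\le1/s$ and $c'=c-L\e$. There is a smooth $(0,q-1)$-form $v$ on $X$ such that, with $f'=f-\db v\in Z^q$, we have for all $1\le r\le m$
\begin{align}
\|v\|_{r-1,c'}&\le C\e^{1-r}\|f\|_{0,c},\label{V}\\
\|f'\|_{0,c'}+\e^r\|f'\|_{r,c'}&\le C\big(s^{-1/2}\|f\|_{0,c}+\e^r\|f\|_{r,c}\big).\label{F}
\end{align}
\end{lemma}

\begin{proof}
Extend the forms $u_i$ of Lemma \ref{local} by zero and set
\[
v=\sum_iS_i(\chi_iu_i).
\]
Then \eqref{V} follows from \eqref{S1} and Lemma \ref{local}.

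On $X_c$ we have $\db(\chi_iu_i)=\chi_if+\db\chi_i\wedge u_i$. Convolution commutes with $\db$, which has constant coefficients in the chart, and the values of $S_ig$ on $X_{c'}$ depend only on those of $g$ on $X_c$. Since $\sum\chi_i=1$ on $X_b$, it follows that on $X_{c'}$
\[
f'=\sum_i\big(\chi_if-S_i(\chi_if)\big)-\sum_iS_i(\db\chi_i\wedge u_i).
\]
By \eqref{S2}, the first sum contributes at most $C\e^r\|f\|_{r,c}$ to the left side of \eqref{F}. By \eqref{S1} and Lemma \ref{local}, the second contributes at most $Cs^{-1/2}\|f\|_{0,c}$.
\end{proof}

\begin{proposition}\label{semi}
Given $a<b$ and $m\ge1$, there is $s_0$ with the following property. For every $s\ge s_0$ and every $f\in Z^q$, $q\ge1$, there is a form $u$ on $X_a$ with $\db u=f$ and
\[
\|u\|_{r-1,a}\le s^r\|f\|_{r,b}\qquad\text{for all }1\le r\le m .
\]
In particular, $u$ is of class $H^{m-1}$ on $X_a$.
\end{proposition}

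\begin{proof}
Let $C\ge1$ be the constant of Lemma \ref{step}, and put
\[
\theta=\frac1{2C},\qquad s_0=\max\Big\{s_1,\ \theta^{-2m},\ \frac L{b-a}\Big\}.
\]
For $s\ge s_0$ define $\e_j=\theta^j/s$, $c_0=b$ and $c_{j+1}=c_j-L\e_{j+1}$. Then $c_j\ge b-L/s\ge a$ for all $j$. Starting from $f_0=f$, apply Lemma \ref{step} to $f_j$ with $c=c_j$ and $\e=\e_{j+1}$. This gives a form $v_j$ and $f_{j+1}=f_j-\db v_j$, neither of which depends on $r$.

Fix $1\le r\le m$ and set
\[
N_j=\|f_j\|_{0,c_j}+\e_j^r\|f_j\|_{r,c_j}.
\]
Since $s^{-1/2}\le\theta^r$ and $\e_{j+1}^r=\theta^r\e_j^r$, inequality \eqref{F} gives
\[
N_{j+1}\le C\theta^rN_j=\tfrac12\,\theta^{r-1}N_j .
\]
As $N_0\le2\|f\|_{r,b}$, we obtain $N_j\le2^{1-j}\theta^{j(r-1)}\|f\|_{r,b}$. By \eqref{V},
\[
\|v_j\|_{r-1,a}\le C\e_{j+1}^{1-r}N_j\le2^{-j}\theta^{-r}s^{r-1}\|f\|_{r,b}.
\]
Thus $u=\sum_{j\ge0}v_j$ converges in the norm $\|\cdot\|_{r-1,a}$, and it satisfies the stated bound because $2\theta^{-r}\le s$. Finally, $\db(v_0+\dots+v_{j-1})=f-f_j$ and $\|f_j\|_{0,a}\le N_j\to0$, so $\db u=f$ on $X_a$.
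\end{proof}

\section{Cohomology}\label{coho}

We can now prove the vanishing theorem, together with its analytic form.

\begin{theorem}\label{main}
If $X$ is a smooth, tangentially $1$-complete semiholomorphic foliation of type $(n,d)$, then
\[
H^q(X;\CR)=0\qquad\text{for all }q\ge1 .
\]
In particular, this holds if $X$ is real analytic, strongly $1$-complete and of type $(n,1)$.
\end{theorem}

\begin{theorem}\label{solve}
On such a foliation, every $f\in Z^q$, $q\ge1$, equals $\db u$ for a smooth $(0,q-1)$-form $u$ on $X$.
\end{theorem}

The next lemma enlarges the domain of a solution and raises its regularity at the same time.

\begin{lemma}\label{next}
Let $f\in Z^q$, $q\ge1$, let $k\ge0$ be an integer and let $\delta>0$. Suppose that $u$ is a compactly supported form of class $H^{k+2}$ with $\db u=f$ on $X_{k+1}$. Then there is a compactly supported form $u'$ of class $H^{k+3}$ with $\db u'=f$ on $X_{k+2}$ and $|u'-u|_{k,k}<\delta$.
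\end{lemma}

\begin{proof}
The form $f-\db u$ is locally of class $H^{k+1}$ and vanishes where $\phi<k+1$. Hence there is $M$, independent of $s$, such that
\[
\|f-\db u\|_{k+1,k+4}\le Me^{-s(k+1)} .
\]
Let $s_0$ be given by Proposition \ref{semi} for $a=k+3$ and $b=m=k+4$. Fix $s\ge s_0$ so large that $(M+1)s^{k+1}e^{-s}<\delta/2$. Then choose a smooth compactly supported $w$ so close to $u$ in $H^{k+2}$ that
\[
|w-u|_{k,k}<\delta/2,\qquad \|f-\db w\|_{k+1,k+4}\le(M+1)e^{-s(k+1)} .
\]
Proposition \ref{semi}, applied to $f-\db w\in Z^q$, gives $v$ of class $H^{k+3}$ on $X_{k+3}$ with $\db v=f-\db w$. Its estimate for $r=k+1$ yields
\[
|v|_{k,k}\le e^{sk}\|v\|_{k,k+3}\le(M+1)s^{k+1}e^{-s}<\delta/2 .
\]
Take $u'=\eta\,(w+v)$, where $\eta\in C_c^\infty(X_{k+3})$ equals $1$ on $X_{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
Adding a constant to $\phi$, we may assume that $X_1$ is empty. Starting from $u_0=0$, Lemma \ref{next} produces forms $u_k$ of class $H^{k+2}$ with
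\[
\db u_k=f\ \text{ on }X_{k+1},\qquad |u_{k+1}-u_k|_{k,k}<2^{-k}.
\]
For each $j$, the sequence $(u_k)_{k\ge j}$ is Cauchy in the norm $|\cdot|_{j,j}$. The limit $u$ is therefore locally of class $H^j$ on $X$ for every $j$. By Sobolev's lemma it is smooth, and $\db u=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A^q$ be the sheaf of smooth $(0,q)$-forms. Every point has arbitrarily small neighbourhoods isomorphic to $B\times T$, and this product is tangentially $1$-complete, with exhaustion function $(1-|z|^2)^{-1}+(1-|t|^2)^{-1}$. By Theorem \ref{solve} applied to these neighbourhoods,
\[
0\longrightarrow\CR\longrightarrow\mathcal A^0\xrightarrow{\ \db\ }\mathcal A^1\xrightarrow{\ \db\ }\cdots\xrightarrow{\ \db\ }\mathcal A^n\longrightarrow0
\]
is a resolution by fine sheaves. Hence $H^q(X;\CR)=Z^q/\db\mathcal A^{q-1}(X)$ for $q\ge1$, and this group vanishes by Theorem \ref{solve} applied to $X$.
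\end{proof}

\section{Applications}

In this section $X$ is smooth and tangentially $1$-complete, of any type $(n,d)$.

\subsection{A density theorem}
For real analytic, strongly $1$-complete foliations, the next statement is \cite[Theorem 3.3, ii)]{MT1}.

\begin{corollary}\label{dens}
Every smooth CR function $h$ on a neighbourhood $W$ of $K=\{\phi\le c\}$ is a $C^\infty$ limit on $K$ of smooth CR functions on $X$.
\end{corollary}

\begin{proof}
Fix an integer $k\ge1$ and $\delta>0$. After composing $\phi$ with an increasing affine function, we may assume that $K\subset X_k$ and $X_{k+1}\Subset W$. Let $u_k=\eta h$, where $\eta\in C_c^\infty(W)$ equals $1$ on $X_{k+1}$. Apply Lemma \ref{next} repeatedly, with $f=0$, to obtain $u_j$, $j>k$, with $|u_{j+1}-u_j|_{j,j}<2^{-j}\delta$. As in the proof of Theorem \ref{solve}, the limit $u$ is smooth and $\db u=0$. Moreover $|u-h|_{k,k}\le\delta$. Since $k$ and then $\delta$ are arbitrary, Sobolev's lemma concludes the proof.
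\end{proof}

\subsection{CR-bundles and other exhaustions}
The following extends \cite[Theorem 5.2]{MT1}; see also \cite[Section 4.2]{MT2}.

\begin{corollary}
Let $E\to X$ be a complex vector bundle with smooth CR transition matrices, and let $\mathcal E$ be its sheaf of smooth CR sections. Then $H^q(X;\mathcal E)=0$ for $q\ge1$.
\end{corollary}

\begin{proof}
Choose the charts so that $E$ has a CR frame near each $\overline U_i$, and use these frames to define \eqref{norm} and $S_i$. The transition matrices have bounded derivatives on $U_i\cap U_j$, so the properties of the norms stated in \S\ref{norms} persist. In a CR frame $\db$ acts componentwise, so Lemmas \ref{moll} and \ref{local} apply to each component. The remaining arguments are unchanged.
\end{proof}

\begin{remark}
A closed smooth Levi flat hypersurface in a Stein manifold is tangentially $1$-complete, as one sees by restricting a strictly plurisubharmonic exhaustion. Thus Theorem \ref{main} also contains \cite[Theorem 4.2]{MT1}.
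\end{remark}

\begin{remark}\label{problem}
In the case $q=1$ of \cite[Problem 1]{JY2}, the leafwise Levi form $\mathcal L_\phi(\xi)$ of the exhaustion is assumed positive only for those $\xi\ne0$ with $\partial\phi(\xi)=0$. By compactness, for each $c$ there is $A(c)\ge0$ such that $\mathcal L_\phi+A(c)|\partial\phi|^2$ is positive definite on $\{\phi\le c\}$, and we may take $A$ smooth. If $\mu'>0$ and $\mu''=A\mu'$, then $\mu\circ\phi$ is an exhaustion function strictly plurisubharmonic along the leaves. Theorem \ref{solve} therefore gives a positive answer in this case. We make no claim about $q$-convex exhaustions with $q>1$.
\end{remark}

\begin{thebibliography}{MT2}

\bibitem[A]{A} E. Amar, \emph{The raising steps method. Applications to the $\bar\partial$ equation in Stein manifolds}, arXiv:1312.7648.

\bibitem[AG]{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

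\bibitem[GT]{GT} G. Gigante and G. Tomassini, \emph{Foliations with complex leaves}, Differential Geom. Appl. \textbf{5} (1995), 33--49.

\bibitem[GK]{GK} X. Gong and K.-T. Kim, \emph{The $\bar\partial$-equation on variable strictly pseudoconvex domains}, Math. Z. \textbf{290} (2018), 111--144.

\bibitem[H]{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem[JY1]{JY1} Q. Ji and J. Yao, \emph{Levi flat structures via structure sheaves: differential complexes, convexity, and global solvability}, arXiv:2507.18341.

\bibitem[JY2]{JY2} Q. Ji and J. Yao, \emph{Global nonsolvability of the leafwise $\bar\partial$-equation on foliations with Stein leaves}, arXiv:2611.24403.

\bibitem[K]{K} J. J. Kohn, \emph{Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

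\bibitem[MT1]{MT1} S. Mongodi and G. Tomassini, \emph{$1$-complete semiholomorphic foliations}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6271--6292; arXiv:1404.6826.

\bibitem[MT2]{MT2} S. Mongodi and G. Tomassini, \emph{Oka principle for Levi flat manifolds}, arXiv:1805.00583.

\bibitem[M]{M} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1824--1831.

\bibitem[N]{N} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem[OS]{OS} T. Ohsawa and N. Sibony, \emph{K\"ahler identity on Levi flat manifolds and application to the embedding}, Nagoya Math. J. \textbf{158} (2000), 87--93.

\end{thebibliography}

\end{document}
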